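\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Energy growth for partially damped oscillators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two coupled particles move on the circle. Both are driven by white noise, and only the second is slowed by friction. Dolgopyat, Fayad, Koralov, and Yan proved that the diffusively rescaled speed of the first particle converges to a reflected Brownian motion. We give a short proof of their theorem under the same assumptions. It shows, in addition, that up to time $T$ the speed is almost surely within $O(T^{\gamma})$ of an explicit reflected Brownian motion, for each $\gamma>2/5$. The argument consists of one change of variables, one occupation time estimate, and Skorokhod's reflection lemma.
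\end{abstract}

\section{Introduction}

When energy is supplied to one part of a Hamiltonian system and removed from another, the long time behavior depends on how well the coupling carries it between the two. At high energies the coupling may do this very poorly, because a fast degree of freedom feels a force that oscillates rapidly and nearly cancels. Here are three known consequences of this effect.

(a) {\em Slow relaxation.} In a chain whose ends are attached to heat baths, energy may be trapped in the interior for a long time. See Hairer and Mattingly \cite{HM} for strongly pinned oscillators, and Cuneo, Eckmann, and Poquet \cite{CEP} for rotors.

(b) {\em Absence of a steady state.} Hairer \cite{H} studied two oscillators on the line, with noise on both and friction on one. He showed that there is no invariant probability measure if the confining potential is too stiff.

(c) {\em Diffusive growth.} For the corresponding system on the circle, Dolgopyat, Fayad, Koralov, and Yan \cite{DFKY} found the scaling limit of the speed of the undamped particle. It is the same as without the coupling.

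This paper is about the last of these results. The model is as follows. Let $\mathbb T=\mathbb R/\mathbb Z$, let $V\in C^2(\mathbb T^2)$, and write $V_i'=\partial V/\partial\theta_i$. The velocities $r=(r_1,r_2)\in\mathbb R^2$ and the positions $\theta=(\theta_1,\theta_2)\in\mathbb T^2$ satisfy
\begin{equation}\label{eq:system}
\begin{cases}
dr_1=-V_1'(\theta)\,dt+dW_1,\\
dr_2=-V_2'(\theta)\,dt-r_2\,dt+dW_2,\\
d\theta_1=r_1\,dt,\qquad d\theta_2=r_2\,dt,
\end{cases}
\end{equation}
where $W=(W_1,W_2)$ is a standard planar Brownian motion independent of the initial condition. The coefficients are Lipschitz, so there is a unique strong solution for all times.

\begin{theorem}[{\cite[Theorem 1.1]{DFKY}}]\label{thm:main}
Let $(r(0),\theta(0))$ have an arbitrary distribution. As $T\to\infty$, the law of $(|r_1(tT)|/\sqrt T)_{t\geq0}$ on $C([0,\infty))$ converges weakly to the law of reflected Brownian motion on $[0,\infty)$ started at $0$.
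\end{theorem}

We will obtain this by exhibiting the limiting process on the same probability space. With the convention $\sgn 0=1$, put
\[
B(t)=\int_0^t\sgn r_1(s)\,dW_1(s),\qquad \rho(t)=B(t)-\min_{s\leq t}B(s).
\]
By L\'evy's characterization, $B$ is a Brownian motion. By L\'evy's identity \cite[Ch.~VI, \S2], the process $\rho$ has the same law as $|B|$, that is, it is a reflected Brownian motion started at $0$.

\begin{theorem}\label{thm:strong}
For every initial distribution and every $\gamma>2/5$, almost surely,
\[
\sup_{t\leq T}\big||r_1(t)|-\rho(t)\big|=O(T^\gamma)\quad\text{as }T\to\infty.
\]
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in \cite{DFKY}. It expands $r_1$ over single rotations of $\theta_1$, sums the expansions over three time scales, bounds the length and the number of excursions near zero, proves tightness, and identifies the limit by a martingale problem. We replace all these steps by one observation. As long as $|r_2|\leq M$, a bounded correction turns $r_1$ into a process $p$ whose drift is at most a constant times $M^2/(M^2+p^2)$, for {\em all} values of $p$. The decay of this bound makes the drift negligible away from the origin. Its integral over the line is of order $M$, so the drift can increase the time spent near the origin by at most a factor $e^{CM}$. Up to time $T$ we may take $M=o(\log T)$, and then this factor is only $T^{o(1)}$.

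Several ingredients have earlier sources. The correction consists of the first two steps of the averaging scheme of \cite[Section 3]{CEP}, which builds on \cite{HM}; here we smooth it at the scale $M$. The function $U$ below appears in \cite{DFKY}. So does the idea of combining a logarithmic bound on $r_2$ with a crude exponential estimate near zero (Proposition~3.1 and Lemma~5.3 there). Absorbing an integrable drift by a scale function is classical, see \cite{R,LG}. The Skorokhod map is a standard tool for random walks perturbed near a point, see \cite{PP,P}. No result of these papers is used in the proof, which needs only textbook stochastic calculus \cite{RY}.

\medskip
\textbf{Plan of the paper.}
In Section~\ref{sec:p}, we define $p$ and estimate its coefficients. In Section~\ref{sec:r2}, we bound $r_2$ and choose the parameters. In Section~\ref{sec:away}, we bound the distance between $|r_1|$ and $\rho$ in terms of the time that $p$ spends near the origin. That time is estimated in Section~\ref{sec:near}. Both theorems are deduced in Section~\ref{sec:proof}.

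\section{The corrected velocity}\label{sec:p}

In this section, we remove the oscillating part of the force on the first particle. Throughout the paper, $x\lesssim y$ means that $x\leq Cy$ with a non-random constant $C$ depending only on $V$.

Define
\[
U(\theta)=V(\theta)-\int_0^1V(u,\theta_2)\,du,\qquad G(\theta)=\int_0^{\theta_1}U_2'(u,\theta_2)\,du .
\]
For each $\theta_2$, the function $U$ has zero mean in $\theta_1$, and hence so does $U_2'$. Therefore $G$ is periodic. Thus $U,G\in C^1(\mathbb T^2)$, with $U_1'=V_1'$ and $G_1'=U_2'$. For $M\geq1$, let
\[
h(x)=\frac{x}{M^2+x^2},\qquad w(x)=1-xh(x)=\frac{M^2}{M^2+x^2},
\]
and set
\[
p(t)=r_1(t)+\Phi(r(t),\theta(t)),\qquad \Phi(r,\theta)=h(r_1)U(\theta)-r_2h(r_1)^2G(\theta).
\]

\begin{lemma}\label{lem:p}
There are constants $K,M_0\geq 1$, depending only on $V$, such that for $M\geq M_0$,
\begin{equation}\label{eq:dp}
dp=b\,dt+dW_1+v\cdot dW,
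\end{equation}
where $b$ and $v$ are continuous adapted processes and, whenever $|r_2|\leq M$,
\begin{equation}\label{eq:bounds}
|p-r_1|\leq1,\qquad |b|\leq Kw(p),\qquad |v|\leq\tfrac12w(p).
\end{equation}
\end{lemma}

\begin{proof}
The processes $U(\theta(t))$ and $G(\theta(t))$ are continuously differentiable in $t$, and their coefficients in $\Phi$ are smooth functions of $r$, affine in $r_2$. So It\^o's formula and the product rule give \eqref{eq:dp} with $v=\nabla_r\Phi$ and $b=b_1+b_2$, where
\begin{align*}
b_1&=-V_1'+r_1\partial_{\theta_1}\Phi+r_2\partial_{\theta_2}\Phi,\\
b_2&=-V_1'\,\partial_{r_1}\Phi-(V_2'+r_2)\,\partial_{r_2}\Phi+\tfrac12\partial_{r_1}^2\Phi .
\end{align*}
With $h$ and $w$ evaluated at $r_1$, the identity $r_1h=1-w$ yields
\begin{equation}\label{eq:cancel}
\begin{aligned}
b_1&=-V_1'+(1-w)(V_1'-r_2hU_2')+r_2hU_2'-(r_2h)^2G_2'\\
&=-w\,(V_1'-r_2hU_2')-(r_2h)^2G_2'.
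\end{aligned}
\end{equation}

Suppose that $|r_2|\leq M$, and put $R=(M^2+r_1^2)^{1/2}\geq M$, so that $w(r_1)=M^2/R^2$. Since $h(x)$ is the real part of $(x+iM)^{-1}$, we have $|h^{(k)}(r_1)|\leq k!\,R^{-k-1}$. In particular $(r_2h)^2\leq w(r_1)\leq1$, and \eqref{eq:cancel} gives $|b_1|\lesssim w(r_1)$. Also,
\[
|\Phi|\lesssim R^{-1},\qquad |\nabla_r\Phi|\lesssim R^{-2},\qquad |\partial_{r_1}^2\Phi|\lesssim R^{-3}.
\]
Hence $|b_2|\lesssim M/R^2\leq w(r_1)$, $|v|\lesssim w(r_1)/M^2$, and $|p-r_1|\lesssim1/M$. For large $M$, we get $|p-r_1|\leq1$. Then $M^2+p^2\leq3R^2$, that is, $w(r_1)\leq3w(p)$. This proves \eqref{eq:bounds} if $K$ and $M_0$ are large enough.
\end{proof}

\section{Growth of \texorpdfstring{$r_2$}{r2}}\label{sec:r2}

The next lemma tells us how large $M$ has to be.

\begin{lemma}\label{lem:r2}
Almost surely, $\sup_{t\leq T}|r_2(t)|=O(\sqrt{\log T})$ as $T\to\infty$.
\end{lemma}

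\begin{proof}
Variation of constants in \eqref{eq:system} gives
\[
|r_2(t)|\leq|r_2(0)|+\max|V_2'|+e^{-t}\Big|\int_0^te^s\,dW_2(s)\Big|.
\]
The integral equals $\widetilde W((e^{2t}-1)/2)$ for a Brownian motion $\widetilde W$. By the law of the iterated logarithm, $\widetilde W(u)=O(\sqrt{u\log\log u})$ almost surely as $u\to\infty$. So the last term is $O(\sqrt{\log t})$.
\end{proof}

Given a large $T$, we now choose
\begin{equation}\label{eq:parameters}
M=(\log T)^{2/3},\qquad a=T^{3/10},\qquad \tau=T\wedge\inf\{t:|r_2(t)|\geq M\}.
\end{equation}
The exponent $2/3$ could be any number in $(1/2,1)$. It is chosen so that, almost surely, $\tau=T$ for all large $T$, while $e^{CM}=T^{o(1)}$ for every constant $C$. The interval $[-a,a]$ will serve as the neighborhood of the origin.

In Sections~\ref{sec:away} and~\ref{sec:near}, we assume that $|r(0)|$ is bounded by a non-random constant; this assumption is removed in Section~\ref{sec:proof}. We take $T$ so large that $M\geq M_0$, $|r_2(0)|<M$, and $|r_1(0)|+1\leq a$. Then \eqref{eq:bounds} holds on $[0,\tau]$, and $|p(0)|\leq a$.

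\section{Motion away from the origin}\label{sec:away}

In this section, we compare $|r_1|$ with $\rho$, using two classical facts \cite[Ch.~VI, \S\S1--2]. Indicator functions are denoted by $\chi$.

{\em Tanaka's formula.} If $X$ is a continuous semimartingale, then
\[
(X(t)-a)^+=(X(0)-a)^++\int_0^t\chi_{\{X>a\}}\,dX+\ell(t),
\]
where $\ell$ is continuous and nondecreasing, $\ell(0)=0$, and $d\ell$ is carried by $\{t:X(t)=a\}$.

{\em Skorokhod's lemma.} For a continuous function $z$ with $z(0)=0$, let $\Gamma z(t)=z(t)-\min_{s\leq t}z(s)$. Suppose that $y=z+\ell\geq0$, where $\ell$ is continuous and nondecreasing, $\ell(0)=0$, and $d\ell$ is carried by $\{t:y(t)=0\}$. Then $y=\Gamma z$.

Note that $\rho=\Gamma B$. It is clear from the definition that $\Gamma$ is $2$-Lipschitz in the uniform norm on each interval $[0,t]$.

\begin{proposition}\label{prop:away}
Let $A=\int_0^\tau\chi_{\{|p(t)|\leq a\}}\,dt$. Then
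\[
\E\sup_{t\leq\tau}\big(|r_1(t)|-\rho(t)\big)^2\lesssim a^2+T^2w(a)^2+\E A.
\]
\end{proposition}

\begin{proof}
Put
\[
Y=(|p|-a)^+,\qquad S=\chi_{\{p>a\}}-\chi_{\{p<-a\}},\qquad Z(t)=\int_0^tS\,dp.
\]
Adding Tanaka's formulas for $p$ and $-p$, and using $Y(0)=0$, we get $Y=Z+\ell$. Here $\ell$ is continuous and nondecreasing, and $d\ell$ is carried by $\{|p|=a\}\subset\{Y=0\}$. So $Y=\Gamma Z$ by Skorokhod's lemma. On $[0,\tau]$, the processes $Y$ and $|r_1|$ differ by at most $a+1\leq 2a$. Therefore
\begin{equation}\label{eq:lipschitz}
\sup_{t\leq\tau}\big||r_1(t)|-\rho(t)\big|\leq 2a+2\sup_{t\leq\tau}|Z(t)-B(t)|.
\end{equation}

On $[0,\tau]$ we have $|p-r_1|\leq1\leq a$, and hence $S=\chi_{\{|p|>a\}}\sgn r_1$. Thus, by \eqref{eq:dp}, for $t\leq\tau$,
\[
Z(t)-B(t)=\int_0^tSb\,ds+\int_0^tSv\cdot dW-\int_0^t\chi_{\{|p|\leq a\}}\sgn r_1\,dW_1 .
\]
By \eqref{eq:bounds}, $|Sb|\leq Kw(a)$ and $|Sv|\leq w(a)$. So the first integral is at most $KTw(a)$ in absolute value. By Doob's $L^2$ inequality, the suprema over $[0,\tau]$ of the squares of the other two have expectations at most $4Tw(a)^2$ and $4\E A$, respectively. Substituting these bounds in \eqref{eq:lipschitz} completes the proof.
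\end{proof}

\section{Time spent near the origin}\label{sec:near}

We now bound $\E A$. We use a convex test function designed for the worst drift that \eqref{eq:bounds} allows.

\begin{proposition}\label{prop:near}
We have $\E A\lesssim a\,e^{8\pi KM}\sqrt{MT}$.
\end{proposition}

\begin{proof}
By \eqref{eq:dp} and \eqref{eq:bounds}, $d\langle p\rangle=\sigma^2dt$, where $\sigma=|(1,0)+v|\in[\frac12,\frac32]$ on $[0,\tau]$. The process $p(t\wedge\tau)$ has bounded initial value and bounded coefficients, so the stochastic integrals in both applications of It\^o's formula below have mean zero. First, since $|x|w(x)\leq M/2$,
\begin{equation}\label{eq:moment}
\E p(\tau)^2=\E p(0)^2+\E\int_0^\tau(2pb+\sigma^2)\,dt\leq a^2+\big(KM+\tfrac94\big)T\lesssim MT.
\end{equation}

Next, let $g(x)=(2-|x|/a)^+\geq\chi_{[-a,a]}(x)$, and let $f\in C^2(\mathbb R)$ have the derivative
\[
f'(x)=\int_{-\infty}^xg(y)\exp\Big(8K\int_y^xw(u)\,du\Big)dy .
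\]
Since $\int_{\mathbb R}g=4a$ and $\int_{\mathbb R}w=\pi M$, we have
\[
0\leq f'\leq4a\,e^{8\pi KM},\qquad f''=g+8Kwf'\geq0 .
\]
Consequently, on $[0,\tau]$ the drift of $f(p)$ satisfies
\[
\tfrac12\sigma^2f''(p)+bf'(p)\geq\tfrac18f''(p)-Kw(p)f'(p)=\tfrac18g(p)\geq\tfrac18\chi_{\{|p|\leq a\}}.
\]
It\^o's formula now gives
\[
\E A\leq8\,\E\big[f(p(\tau))-f(p(0))\big]\leq32a\,e^{8\pi KM}\,\E|p(\tau)-p(0)|.
\]
The last expectation is $\lesssim\sqrt{MT}$, by \eqref{eq:moment} and the bound $|p(0)|\leq a$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
The events $\{|r(0)|\leq n\}$, $n\in\mathbb N$, exhaust the probability space and are independent of $W$. Conditioning on one of them changes neither the equations \eqref{eq:system} nor the process $\rho$. So we may assume that $|r(0)|$ is bounded.

Let $D(t)=\sup_{s\leq t}\big||r_1(s)|-\rho(s)\big|$. This process does not depend on the parameters \eqref{eq:parameters}. By Propositions~\ref{prop:away} and~\ref{prop:near} and the bound $w(a)\leq M^2/a^2$,
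\[
\E D(\tau)^2\lesssim T^{3/5}+M^4\,T^{4/5}+\sqrt M\,e^{8\pi KM}\,T^{4/5}=T^{4/5+o(1)}.
\]
Hence $\Prob(D(\tau)>T^\gamma)\leq T^{4/5-2\gamma+o(1)}$, which is summable along $T=2^n$ because $\gamma>2/5$. By Lemma~\ref{lem:r2}, almost surely $\tau=T$ for all large $T$. So, by the Borel--Cantelli lemma, almost surely $D(2^n)\leq2^{n\gamma}$ for all large $n$. Since $D$ is nondecreasing, $D(T)=O(T^\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Brownian scaling, $\rho(tT)/\sqrt T$ is a reflected Brownian motion started at $0$ for every $T$. By Theorem~\ref{thm:strong} with $\gamma\in(2/5,1/2)$, its difference from $|r_1(tT)|/\sqrt T$ tends to zero almost surely, uniformly for $t$ in each bounded interval. This implies the weak convergence in $C([0,\infty))$.
\end{proof}

\end{document}
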